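# Kreck's surgery theorem by Kirby moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Kreck's *Surgery and duality*: a normal bordism is bordant to an s-cobordism if and only if its surgery obstruction is elementary. We keep Kreck's obstruction and all of his generality. In odd dimensions the proof uses no immersion theory, regular homotopies or geometric quadratic refinements. The obstruction can be read from the exterior of a framed link and also from its trace, and each move we need either preserves one of these or takes place in a ball.

## 1. The theorem, and what is new

Manifolds are smooth and compact. Let $\xi:B\to BO$ be a fibration with $B$ connected. Put $\pi=\pi_1B$, $w=w_1(\xi)$ and $\Lambda=\mathbb Z[\pi]$, with involution $\bar g=w(g)g^{-1}$. A *$B$-manifold* is a manifold with a lift of its stable normal Gauss map to $B$. *Bordant* means $B$-bordant relative to the boundary.

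Fix $n\ge4$. Write $m=n+1$ as $2q$ or $2q+1$, and put $\varepsilon=(-1)^q$. Let $M_0,M_1$ be connected $n$-dimensional $B$-manifolds with the same Euler characteristic whose maps to $B$ are $\lfloor n/2\rfloor$-connected. These are Kreck's normal $k$-smoothings with $k\ge\lfloor n/2\rfloor-1$. Let $W$ be an $m$-dimensional $B$-manifold with boundary $M_0\cup_f-M_1$, where $f:\partial M_0\to\partial M_1$ is a diffeomorphism of $B$-manifolds.

Call $W$ *reduced* if $W\to B$ is $q$-connected, and put
$$K(W)=\ker(\pi_qW\to\pi_qB).$$
We assume that $B$ has a finite $q$-skeleton and that $K(W)$ is finitely generated for some reduced $W$ in the bordism class. Kreck's definition of the obstruction uses both conditions, which he obtains from a finite $(q+1)$-skeleton.

**Theorem** (Kreck [K, Theorem B; in detail, Theorems 3 and 4]). *The obstruction $\theta(W)\in l_m(\pi,w)$, recalled in §§4–5, is independent of all choices and depends only on the bordism class of $W$. It is elementary if and only if $W$ is bordant to an s-cobordism.*

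In that case the s-cobordism theorem shows that $M_0$ and $M_1$ are diffeomorphic if $n>4$, and homeomorphic if $n=4$ and $\pi$ is good [FQ].

### Previous work

Kreck's proof adapts Chapters 5 and 6 of Wall [W1]. I know of no other proof of the full theorem. The later treatments [CS, CCPS] quote it, and Sixt [S] develops the even-dimensional algebra. Nagy [N] proves an analogue for a different obstruction in the simply connected case, following the same overall scheme.

The harder half is $m$ odd. There Kreck proves independence of choices in three separate steps: changing the framings of a link, changing the link by a regular homotopy, and changing the generators it represents. For the second step he quotes Wall's calculation with the double points of a regular homotopy. He needs that calculation again to realize algebraic equivalences geometrically.

### What is new

The theorem is Kreck's. The new contribution is the proof, chiefly for $m$ odd.

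1. **One argument replaces the three independence steps** (Proposition 5). To compare a link $L$ with $L\cup C$, add a meridian of $C$ and simplify the result in two ways.
2. **Realization needs only surgeries and handle slides**, together with a reframing in Kreck's exceptional case. The transformations formerly realized by regular homotopies are products of these (Lemma 3). Thus Wall's calculation is eliminated, and nothing from his Chapter 6 is used.
3. **The remaining steps are consolidated.** One handle lemma serves both parities and replaces Kreck's subtraction of tori. One criterion, (1) below, replaces his two torsion diagram chases. For $m$ even, one definition of the quadratic refinement replaces his three cases.

The individual devices have known sources. Reading the obstruction from a trace is Ranicki's method of presentations [R]. Adding a knot with its meridian, and changing the index of a trivial handle, come from Kirby calculus [Ki, FR]. Lemma 3 rests on standard relations in unitary groups [BV]. Lemma 2(b) is the argument that Kreck sketches and credits to Teichner and Freedman [K, §4]. The even-dimensional proof in §5 streamlines Kreck's and follows the same idea.

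## 2. Conventions and textbook facts

Homology has coefficients in $\Lambda$ unless stated otherwise. We fix a base point in $M_0$ and a local orientation there.

Call the situation *exceptional* if $w_{q+1}(\xi)$ is nonzero on $\pi_{q+1}B$. This forces $q=3$ or $7$ [M1]. Let $\Gamma\subset\Lambda$ be the additive group generated by all $a-\varepsilon\bar a$ and, in the exceptional case, by $1$. Quadratic refinements $\mu$ take values in $\Lambda/\Gamma$. In the exceptional case our $l_m$ is therefore Kreck's $l_m^\sim$.

A framed sphere in a $B$-manifold is *compatible* if the $B$-structure extends over the trace of surgery on it. A *link* $L$ in $W$ is a finite ordered set of disjoint compatible framed $q$-spheres in the interior of $W$, with a choice of such an extension. Each component is oriented and joined to the base point by a path.

We write $T_L$ for the trace and $W_L$ for the result of surgery, so that $\partial T_L=W\cup W_L$. Surgery on a component $C$ produces a dual framed sphere $C^*\subset W_C$, whose trace is $T_C$ upside down.

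We use the following facts.

**(F1) Framings** [W1, Chapter 1]. Let $S^k$ be embedded in a $d$-dimensional $B$-manifold. A null-homotopy of $S^k$ in $B$ stably frames its normal bundle. Changing the null-homotopy by $\beta\in\pi_{k+1}B$ changes the stable framing by $\pm\xi_*\beta\in\pi_kO$. A framing is compatible exactly when it stably arises in this way, and the core of the handle can then be mapped to $B$ by the given null-homotopy. If $2k<d$, every stable framing comes from a framing.

**(F2) General position.** A map of a closed $k$-manifold into a $d$-manifold is homotopic to an embedding if $d\ge2k+1$. A homotopy between embeddings can be deformed, relative to its ends, to an isotopy if $d\ge2k+2$.

**(F3) Handles** [W2; L, Chapter 1]. Let $Y$ be a bordism of dimension $d\ge\max(6,2q+1)$ between connected manifolds $W,W'$, with both inclusions inducing isomorphisms on $\pi_1$.

- If both inclusions are $(q-1)$-connected, then $Y$ has a handle decomposition with all indices in $[q,d-q]$. One trades $i$-handles with $i<q$ for $(i+2)$-handles, working from each end.
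- Suppose all handles have one index $k$, where $2\le k\le d-2$. Handle slides realize every elementary change of the basis of cores in $H_k(Y,W)$. Changing paths and orientations multiplies basis elements by arbitrary $\pm g$.

**(F4) Torsion** [W1, Lemma 2.3; M2]. Suppose a finite pair is $(k-1)$-connected and has no cohomology above degree $k$, for any coefficient module. Then its homology is concentrated in degree $k$ and is stably free. It has a *preferred* class of stable bases, for which the Whitehead torsion vanishes. For a trace with handles of a single index, the cores form a preferred basis. Torsion is additive in triples and satisfies duality.

Let $T$ be such a trace, let $W'$ be either of its ends, and let $M$ be $M_0$ or $M_1$. Suppose all these spaces have fundamental group $\pi$. The triple $(T,W',M)$ and (F4) give
$$W'\text{ is an s-cobordism}\iff H_*(T,M)\to H_*(T,W')\text{ is a simple isomorphism.}\tag{1}$$

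For even $m$ we also use the Smale–Hirsch theorem and the Whitney trick, in the form stated in §5.

## 3. Reduced bordisms

**Lemma 1.** *A nonempty $B$-manifold $Y$ of dimension $d\ge2q$ is bordant to one that is $q$-connected over $B$. If $Y\to B$ is already $(q-1)$-connected, the bordism needs only $q$-handles.*

*Proof.* Suppose $Y\to B$ is $k$-connected, where $0\le k<q$. Since $B$ has a finite $q$-skeleton, attaching finitely many $(k+1)$-cells makes the map $(k+1)$-connected. By (F1) and (F2), these cells can be thickened to handles. The trace is built on its new end by handles of index $d-k\ge k+2$. Hence the new end is also $(k+1)$-connected over $B$. ∎

Call a $B$-structure on $S^q\times S^q$ *standard* if both factors, with their product framings, are compatible.

**Lemma 2.** *Let $W$ and $W'$ be reduced and bordant.*

*(a) If $m=2q+1$, then $W'=W_L$ for some link $L$ in $W$.*

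*(b) If $m=2q$, then $W$ and $W'$ become diffeomorphic as $B$-manifolds, relative to the boundary, after connected sums with standard copies of $S^q\times S^q$.*

*Proof.* By Lemma 1, choose a bordism $Y$ between them that is $q$-connected over $B$. By (F3), give it a handle decomposition with indices in $[q,m+1-q]$.

The attaching sphere of a $q$-handle is null-homotopic in $B$, hence in $W$. A null-homotopy and the core together define an element of $\pi_qB$. Since $\pi_qW\to\pi_qB$ is onto, we can choose the null-homotopy to make this element zero.

Use these null-homotopies and (F2) to isotope the attaching spheres to small unknots in disjoint balls. Each $q$-handle then forms a boundary connected sum with a disc bundle over $S^q$ whose zero section is null-homotopic in $B$. By (F1), this bundle can be trivialized as $S^q\times D^{m+1-q}$ so that the zero section is compatibly framed. Treat the $(m+1-q)$-handles in the same way, regarding them as $q$-handles on $W'$.

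If $m=2q$, there are no other handles, and the middle level proves (b).

If $m=2q+1$, do surgery in $Y$ on all these zero sections. Each summand $S^q\times D^{q+2}$ becomes $D^{q+1}\times S^{q+1}$, which contributes one $(q+1)$-handle. Since $\dim Y=2q+2$, this index is the same from either end. The new bordism has only $(q+1)$-handles, so it is the trace of a link. ∎

## 4. The case $m=2q+1$, $q\ge2$

### 4.1 The monoid

Let $H^r=E\oplus F$ be the hyperbolic $\varepsilon$-quadratic form. Here $E$ and $F$ have bases $e_1,\dots,e_r$ and $f_1,\dots,f_r$, both $\lambda$ and $\mu$ vanish on each of them, and $\lambda(e_i,f_j)=\delta_{ij}$. Our convention is $\lambda(ax,by)=a\lambda(x,y)\bar b$.

The *flip* $\sigma_i$ sends $e_i\mapsto\varepsilon f_i$ and $f_i\mapsto e_i$, and fixes the other basis vectors. The group $RU_r$ is generated by the flips and by the simple isometries that restrict to simple automorphisms of $E$. In particular, it contains:

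- the isometry $h(\alpha)$ that extends a simple automorphism $\alpha$ of $E$ and preserves $F$;
- every isometry fixing $E$ pointwise and, by conjugation with flips, every isometry fixing $F$ pointwise.

An element of $l_{2q+1}(\pi,w)$ is represented by a based direct summand $V\subset H^r$ of rank $r$. We identify $V$ with its *stabilization* $V\oplus\Lambda e_{r+1}\subset H^{r+1}$, and with $AV$ for $A\in RU_r$.

The element is *elementary* if, for some representative, the projection $V\to E$ along $F$ is a simple isomorphism. Stabilization preserves this property. Thus $[V]$ is elementary exactly when, after stabilizing, $AV\to E$ is a simple isomorphism for some $A\in RU_r$.

**Lemma 3.** *For $r\ge2$, the group $RU_r$ is generated by the $\sigma_i$, the $h(\alpha)$ with $\alpha$ simple, and, in the exceptional case, the twists $\tau_i:e_i\mapsto e_i+f_i$.*

*Proof.* Let $G$ be the subgroup they generate. It suffices to show that $G$ contains every isometry $u$ fixing $E$ pointwise. Such an isometry has the form
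$$u(f_i)=f_i+\sum_jc_{ij}e_j,\qquad c_{ij}=-\varepsilon\bar c_{ji},\quad c_{ii}\in\Gamma,$$
and the matrices $(c_{ij})$ add under composition.

If $\lambda$ and $\mu$ vanish on the span of $x$ and $y$, define an isometry by
$$t(x,y)(z)=z+\lambda(z,x)y-\varepsilon\lambda(z,y)x.$$
It satisfies $A\,t(x,y)A^{-1}=t(Ax,Ay)$ for every isometry $A$. The map $u$ is a product of maps $t(e_j,ae_i)$ and, in the exceptional case, maps $\sigma_i\tau_i^{\pm1}\sigma_i^{-1}$.

For $i\ne j$, the map $t(f_j,ae_i)$ is $h(\alpha)$ for the elementary automorphism $e_j\mapsto e_j+ae_i$. Conjugating by $\sigma_j$ shows that $t(e_j,ae_i)\in G$. Conjugating this by $h(e_j\mapsto e_j+e_i)$ gives
$$t(e_j+e_i,ae_i)=t(e_j,ae_i)\,t(e_i,ae_i).$$
Hence $t(e_i,ae_i)\in G$ as well. ∎

### 4.2 The obstruction

Let $W$ be reduced. Call a link $L$ in $W$ *full* if its components generate $K(W)$. By (F1) and (F2), full links exist whenever $K(W)$ is finitely generated.

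Suppose $L$ is full, with $r$ components. Let $U=\bigsqcup S^q\times D^{q+1}$ be its tubular neighbourhood, and let $X=W\setminus\operatorname{int}U$ be its *exterior*. The trace $T=T_L$ collapses onto
$$X\cup_{\partial U}D,\qquad D=\bigsqcup D^{q+1}\times D^{q+1}.$$
This space contains both $W$ and $W_L$. We use it in place of $T$ in homotopy and torsion calculations.

The inclusion $X\subset W$ is $q$-connected, and its kernel on $\pi_q$ is generated by the meridians. So "$W$ is reduced and $L$ is full" is a condition on the exterior alone: $X\to B$ is $q$-connected, and its kernel on $\pi_q$ is generated by the $q$-spheres in $\partial U$. It implies that $T\to B$ induces isomorphisms on $\pi_j$ for $j\le q$. Hence both pairs $(T,M_i)$ are $q$-connected.

The longitudes $e_i$ and the meridians $f_i$, oriented so that $\lambda(e_i,f_i)=1$ in $\partial U$, give an identification
$$H^r=H_q(\partial U)=H_{q+1}(T,X).$$
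Put $V_L=H_{q+1}(T,M_0)$.

**Lemma 4.** *The module $V_L$ is stably free of rank $r$, and $V_L\to H^r$ is split injective.*

*Proof.* The pair $(W,M_1)$ is $(q-1)$-connected. By duality, $(W,M_0)$ has no cohomology above degree $q+1$. The same is then true of $(T,M_0)$, so (F4) applies.

Duality also gives $\chi(W,M_0)=-\chi(W,M_1)$. Since $\chi(M_0)=\chi(M_1)$, both numbers are zero. Therefore $V_L$ has rank $r$.

For any coefficient module $N$, duality and excision give
$$H^{q+1}(X,M_0;N)\cong H_q(X,\partial U\cup M_1;N^w)\cong H_q(T,D\cup M_1;N^w)=0.$$
The last group vanishes because $(T,M_1)$ is $q$-connected, $D$ consists of discs, and $q\ge2$. The cohomology sequence of $(T,X,M_0)$ now shows that $\operatorname{Hom}(H^r,N)\to\operatorname{Hom}(V_L,N)$ is onto. Take $N=V_L$. ∎

After stabilization, $V_L$ with its preferred basis defines a class $[L]\in l_{2q+1}(\pi,w)$. It has two descriptions.

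**From the exterior.** Excision identifies $H_*(X,\partial U\cup M_0)$ with $H_*(T,D\cup M_0)$. The discs $D$ contribute only a canonically based free module in degree $1$. Thus $V_L\to H^r$, with its preferred basis, is the boundary map
$$H_{q+1}(X,\partial U\cup M_0)\to H_q(\partial U).$$
This is Kreck's definition: $\theta(W)=[L]$.

**From the trace.** The cores of the handles bound the $e_i$, and the cocores bound the $f_i$. So the two components of $V_L\to E\oplus F$ are the maps induced by inclusion,
$$E=H_{q+1}(T,W)\longleftarrow H_{q+1}(T,M_0)\longrightarrow H_{q+1}(T,W_L)=F.\tag{2}$$
The pairing between $E$ and $F$ is the intersection pairing of $T$, up to a sign depending only on $q$. By (1),
$$W\text{ is an s-cobordism}\iff V_L\to E\text{ is a simple isomorphism.}\tag{3}$$

### 4.3 Three kinds of move

Each move takes a full link to a full link in a reduced manifold bordant to $W$.

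**(A) Moves that preserve the exterior.** These change only the coordinates on $H_q(\partial U)$.

To *flip* the $i$-th component $C$, do surgery on it and replace it by $C^*$. Suitably oriented, the new longitude and meridian are $f_i$ and $\varepsilon e_i$. Thus $V_L$ becomes $\sigma_iV_L$.

In the exceptional case we can also reframe. Choose $\beta\in\pi_{q+1}B$ with $w_{q+1}(\beta)\ne0$, and represent $\xi_*\beta$ by $\gamma\in\pi_qSO(q+1)$. The Euler number of $\gamma$ is odd. The tangent bundle of $S^{q+1}$ is stably trivial and has Euler number $2$, so we may arrange that $\gamma$ has Euler number $1$.

Reframing $C$ by $\pm\gamma$ is compatible by (F1). It fixes $f_i$ and replaces $e_i$ by $e_i\pm f_i$. This realizes both $\tau_i$ and $\tau_i^{-1}$.

**(B) Moves that preserve the trace.** Suppose $T_L\cong T_{L'}$ by a diffeomorphism that is the identity on $W$. It identifies the two diagrams (2), preserving the preferred classes of bases and the intersection pairing. Hence $V_{L'}=h(\alpha)V_L$ with $\alpha$ simple, and $[L']=[L]$.

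This covers isotopies, handle slides, and changes of order, paths and orientations. By (F3), every elementary $\alpha$ occurs, as does every diagonal $\alpha$ with entries $\pm g$.

**(C) Adding a local link.** Let $J$ be a link with $s$ components inside a ball in $X$, with its paths chosen through that ball. Then $T_{L\cup J}=T_L\,\natural\,P$, where $P$ is $D^{2q+2}$ with handles attached along $J$. Up to homotopy, $P$ is a wedge of $s$ spheres of dimension $q+1$.

Each module in (2) gains a summand $\Lambda^s$. Writing $e'_i,f'_i$ for the new basis vectors, we obtain
$$V_{L\cup J}=V_L\oplus\Big\langle e'_i+\sum_j\ell_{ij}f'_j\Big\rangle_{i=1}^s,$$
where $(\ell_{ij})$ is, up to sign, the integral intersection matrix of $P$.

We have $\ell_{ij}=-\varepsilon\ell_{ji}$. If $q$ is even, then $\ell_{ii}=0$. If $q$ is odd, then $2\in\Gamma$, and by Wu's formula $\ell_{ii}$ is congruent mod $2$ to the value of $w_{q+1}$ on the $i$-th sphere. Since $P$ is a $B$-manifold, this value can be nonzero only in the exceptional case. In every case, $\ell_{ii}\in\Gamma$.

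Thus $V_{L\cup J}$ is obtained from a stabilization of $V_L$ by an isometry fixing $F$ pointwise, and $[L\cup J]=[L]$. If $J$ is the standard framed unknot, the move is exactly stabilization.

### 4.4 Invariance

**Proposition 5.** *Every reduced manifold in the bordism class has a full link, and all these links have the same class $[L]$.*

*Proof.* Start with a reduced $W$ for which $K(W)$ is finitely generated. We first show that if $L$ is full and $C$ is one further component, then
$$[L\cup C]=[L].\tag{4}$$

Regard $C$ as lying in $W_L$, and let $R$ be its trace there. Let $C^\circ$ be a parallel copy of $C^*$, pushed into the exterior of $L\cup C$. In $W$, it is a small meridian of $C$ with the product framing. Attaching a handle along $C^\circ$ amounts to attaching $R$ upside down, so
$$T_{L\cup C\cup C^\circ}=T_L\cup R\cup\bar R.$$
In particular, $L\cup C\cup C^\circ$ is a full link. We compute its class in two ways.

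*First computation.* The double $R\cup\bar R$ is the result of surgery on $C\times\{\frac12\}$ in $W_L\times I$. Indeed, its two handles together form $D^{q+1}\times S^{q+1}$, and its two collars form the exterior of $C\times\{\frac12\}$. Therefore $T_{L\cup C\cup C^\circ}$ is obtained from $T_L$ by surgery on a copy of $C$ pushed into the interior.

Since $L$ is full, this sphere is null-homotopic in $T_L$. Since $\dim T_L=2q+2$, (F2) makes it isotopic to the pushed-in copy of a small unknot $C_0\subset X$. The transported framing comes from a framing of $C_0$ in $X$, because $\pi_qO(q+1)\to\pi_qO(q+2)$ is onto. Hence
$$T_{L\cup C\cup C^\circ}\cong T_{L\cup C_0\cup C_0^\circ}\quad\text{relative to }W.$$
Transporting the $B$-structure shows that $C_0\cup C_0^\circ$ is compatible. It lies in a ball, so (B) and (C) give $[L\cup C\cup C^\circ]=[L]$.

*Second computation.* Flip $C$, obtaining the link $L\cup C^*\cup C^\circ$ in $W_C$. Surgery on $L\cup C^*$ gives back $W_L$, where the meridian $C^\circ$ lies in a ball. In $W_L$ we can therefore isotope $C^\circ$ to a framed sphere $J$ inside a small ball in the exterior of $L\cup C^*$. This does not change the trace. By (A), (B), (C) and (A), in that order,
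$$[L\cup C\cup C^\circ]=[L\cup C^*\cup C^\circ]=[L\cup C^*\cup J]=[L\cup C^*]=[L\cup C].$$
This proves (4).

Any two full links $L,L'$ in $W$ can be made disjoint by a small isotopy. Then (4) gives $[L]=[L\cup L']=[L']$.

Finally, let $W'$ be reduced and bordant to $W$. By Lemma 2(a), $W'=W_{L_0}$ for some link $L_0$. Enlarge $L_0$ to a full link, and flip the components of $L_0$. The result is a full link in $W'$ with the same class. The preceding argument, applied to $W'$, shows that every full link in $W'$ has that class. ∎

### 4.5 Proof of the Theorem for odd $m$

By Proposition 5, $\theta(W)$ is a well-defined bordism invariant. An s-cobordism in the bordism class is reduced, so its obstruction is elementary by (3).

Conversely, suppose $[L]$ is elementary. After adding standard unknots to $L$, there is an $A\in RU_r$ such that $AV_L\to E$ is a simple isomorphism. Every simple matrix is stably a product of elementary matrices and diagonal matrices with entries $\pm g$. So, after adding more unknots, Lemma 3 writes $A$ as a product of transformations realized in (A) and (B).

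Performing these moves gives a full link $L'$, in a reduced $W'$ bordant to $W$, with $V_{L'}=AV_L$. By (3), $W'$ is an s-cobordism. ∎

## 5. The case $m=2q$, $q\ge3$

### 5.1 The quadratic form

Let $W$ be reduced. We use the following standard consequences of the Smale–Hirsch theorem and the Whitney trick [W1, Theorems 1.1 and 5.2].

- Each $x\in\pi_{q+1}(B,W)$ determines a regular homotopy class of framed immersed $q$-spheres. A framed embedding lies in this class exactly when it is compatible by means of the null-homotopy $x$.
- Intersections and self-intersections define a quadratic form $(\lambda,\hat\mu)$ on $\pi_{q+1}(B,W)$. Here $\lambda$ is pulled back from $\pi_qW$, and $\hat\mu$ takes values in $\Lambda/\{a-\varepsilon\bar a\}$.
- Finitely many elements are represented by disjoint embeddings in their classes exactly when this form vanishes on their span.

The module $K(W)$ is the quotient of $\pi_{q+1}(B,W)$ by the image of $\pi_{q+1}B$. An element $\beta\in\pi_{q+1}B$ gives an immersion in a ball, so $\hat\mu(\beta)$ is an integer multiple of $1$.

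If $q$ is even, this integer vanishes, since $2\hat\mu(\beta)=\lambda(\beta,\beta)=0$. If $q$ is odd, $\hat\mu(\beta)$ is the parity of the number of double points. By Whitney and Smale [Sm], this is the class of the immersion in $\pi_q(O(2q)/O(q))=\mathbb Z/2$. That class is the image of $\xi_*\beta\in\pi_qO(2q)$, which is $w_{q+1}(\beta)$ by the obstruction-theoretic definition of Stiefel–Whitney classes.

Hence $\hat\mu$ descends to $\mu:K(W)\to\Lambda/\Gamma$, and every element with $\mu=0$ has a lift with $\hat\mu=0$. This is Kreck's refinement, since compatible immersions are admissible representatives in each of his three cases. We conclude that
$$x_1,\dots,x_k\in K(W)\text{ are represented by a link}\iff\lambda,\mu\text{ vanish on their span.}\tag{5}$$

### 5.2 The obstruction

An element of $l_{2q}(\pi,w)$ is represented by a tuple $(V_0\leftarrow V\to V_1,\lambda,\mu)$. Here $V$ is finitely generated, $V_0$ and $V_1$ are based, and $\lambda:V_0\times V_1\to\Lambda$ is unimodular. The pullback of $\lambda$ to $V$ is $\varepsilon$-hermitian, with quadratic refinement $\mu$. Tuples are identified under simple isometry and addition of hyperbolic tuples $H^r\leftarrow H^r\to H^r$.

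The element is *elementary* if some representative has a based submodule $Q\subset V$ such that:

1. $\lambda$ and $\mu$ vanish on $Q$;
2. $Q$ maps isomorphically onto direct summands $Q_i\subset V_i$, which inherit its basis;
3. $\lambda$ induces a simple isomorphism $Q_0\to(V_1/Q_1)^*$.

The map $V_1\to Q^*$ given by $\lambda$ is dual to $Q\to V_0\cong V_1^*$. Thus, given the first condition, the other two say exactly that
$$0\to Q\to V_1\to Q^*\to0\tag{6}$$
is exact with zero torsion (compare [S]). This property survives adding a hyperbolic plane, if we replace $Q$ by $Q\oplus\Lambda e$.

For reduced $W$, both pairs $(W,M_i)$ are $(q-1)$-connected. By duality and (F4), their homology consists of the stably based modules $V_i=H_q(W,M_i)$, and the intersection pairing between these is unimodular. Kreck's obstruction is
$$\theta(W)=[\,V_0\leftarrow K(W)\to V_1,\ \lambda,\mu\,],$$
with hyperbolic tuples added if necessary to make the $V_i$ based.

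Connected sum with a standard $S^q\times S^q$ adds the free module on the two factors to each of the three modules. The sum is orthogonal and respects preferred bases. Both factors have $\mu=0$, so the new summand is hyperbolic. By Lemma 2(b), $\theta(W)$ is a bordism invariant.

**Lemma 6.** *Let $L$ be a link in a reduced $W$, and let $Q$ be the free module on its components, mapped to $K(W)$. Then $W_L$ is an s-cobordism if and only if (6) is exact with zero torsion.*

*Proof.* The trace $T$ is built on $W$ by $(q+1)$-handles and on $W_L$ by $q$-handles. Since $q\ge3$, all fundamental groups are $\pi$.

By the sequence of $(T,W,M_1)$, the homology $H_*(T,M_1)$ is that of the complex $Q\to V_1$, placed in degrees $q+1$ and $q$. The homology $H_*(T,W_L)$ is $Q^*$ in degree $q$, based by the cocores. The composite $V_1\to H_q(T,M_1)\to Q^*$ records intersection numbers with the components of $L$.

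Therefore $H_*(T,M_1)\to H_*(T,W_L)$ is an isomorphism exactly when (6) is exact. In that case, additivity of torsion shows that the preferred basis of $H_q(T,M_1)=V_1/Q$ is the quotient basis. The isomorphism is then simple exactly when (6) has zero torsion. Apply (1). ∎

### 5.3 Proof of the Theorem for even $m$

Suppose $W$ is reduced and $\theta(W)$ is elementary. Take connected sums with copies of the standard $S^q\times S^q$ that bounds $S^q\times D^{q+1}\subset\mathbb R^{2q+1}$. These do not change the bordism class, and after enough of them a submodule $Q$ as above exists in $K(W)$. By (5), its basis is represented by a link $L$. By Lemma 6, $W_L$ is an s-cobordism.

Conversely, let $W'$ be an s-cobordism in the bordism class. It is $(q-1)$-connected over $B$. Lemma 1 gives a bordism, consisting of $q$-handles, from $W'$ to a reduced $W$. Upside down, this is the trace of a link $L$ in $W$ with $W_L=W'$. By (5) and Lemma 6, the components of $L$ form a basis of a submodule $Q\subset K(W)$ satisfying conditions 1–3. Hence $\theta(W)$ is elementary. ∎
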